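\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\begin{document}

\title{Isometric Immersions without Vanishing Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Slemrod, and Wang used vanishing viscosity and compensated
compactness to study $C^{1,1}$ isometric immersions into $\R^3$ of
metrics of catenoid and helicoid type, with large $L^\infty$ initial
data. We give a short existence proof that needs no regularized
equation. Mollified data generate exact smooth solutions of the
Gauss-Codazzi system, and one integration by parts carries the Gauss
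equation to the weak limit.

For every value of the parameter $\beta>1$, this gives a solution in a
strip. The solution is global if $\beta\le\sqrt2$ and the evolution
runs away from the waist of the metric. These restrictions are absent
from the original statement. We show that they are necessary for the
metrics listed in its main part, within a class of solutions containing
all those that the original argument claims to produce.
\end{abstract}

\maketitle

\section{Introduction}

To realize a surface metric in $\R^3$, one has to find a second
fundamental form satisfying the Gauss-Codazzi system. When the Gauss
curvature is negative, the system is hyperbolic, and it is natural to
prescribe this form along a curve. Hong \cite{Hong} constructed global
smooth solutions from small data under a decay condition on the
curvature (also see \cite{HH}). Chen-Slemrod-Wang \cite{CSW} took up
large, merely bounded data, for a family of metrics depending on a
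parameter $\beta>1$; the catenoid and the helicoid correspond to
$\beta=\sqrt2$. Their main theorem, \cite[Theorem 5.1(i)]{CSW}, asserts
that all data in a certain diamond-shaped region generate a weak
solution, which their proof places in a half-plane. Later work on
$L^\infty$ data by Cao-Huang-Wang \cite{CHW1,CHW2},
Christoforou-Slemrod \cite{CS}, and Li \cite{Li1,Li2} also combines a
viscous or finite difference approximation with compensated
compactness. Data of bounded variation were treated by Christoforou
\cite{Chr}.

Our observation is that it suffices to approximate the data. The system
is linearly degenerate, so smooth solutions persist as long as the two
Riemann invariants remain bounded and apart. Both properties follow from
Gronwall's inequality along characteristics. This removes the viscous
system, the parabolic maximum principle, the energy and $H^{-1}$
estimates, the Young measures, the periodic approximation, and the
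low-regularity version of Bonnet's theorem. We rely only on the
classical local existence theorem for smooth solutions and on Bonnet's
theorem for smooth forms.

The range of the result needs comment. We obtain a solution in a strip
for all the metrics and data of \cite[Theorem 5.1]{CSW}, and the width
of the strip tends to infinity as the diamond shrinks. We obtain a
solution in the half-plane when $\beta\le\sqrt2$ and the conformal
factor increases there. \emph{We do not prove the half-plane statement
in the other cases, and in general it is false for solutions of the kind
sought in \cite{CSW}.} The diamond is not an invariant region. Moreover,
for each remaining metric listed in \cite[Theorem 5.1(i)]{CSW}, and for
the catenoid and helicoid in part (ii) of that theorem, we exhibit data
that admit no global solution for which the time slices stay uniformly
non-characteristic. We do not decide whether such data have global weak
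solutions outside this class.

The ingredients have earlier sources. The absence of gradient blow-up is
due to Rozhdestvenskii-Sidorenko \cite{RS}. Weighted derivatives and
comparison along characteristics were applied to smooth immersions in
\cite{Hong,CHW3}. The closest results for rough data are
\cite{CS} and \cite{Li2}. Both use, for viscous approximations, the sign
condition that appears here as $\beta\le\sqrt2$. The former has a
decaying lower bound for the Riemann invariants, and the latter
constructs $W^{2,p}_{loc}$ immersions of strips for this same range of
catenoid metrics. Our passage to the limit is the classical proof of the
weak continuity of determinants (cf.\ \cite{Ball}). The counterexamples
use a variant of the Lagrangian mass coordinate (cf.\ \cite{Wagner}, and
\cite{Brenier} for a linearly degenerate system).

Section 2 states the two initial value problems, and Section 3 puts them
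in diagonal form. Section 4 constructs the smooth solutions, and Section
5 proves the existence theorem. Section 6, on which the existence proof
does not depend, contains the counterexamples.

\section{The Isometric Immersion Problem for Metrics of Catenoid Type}

Let $g=E(x)(dx^2+dy^2)$ have Gauss curvature $\kappa=-\gamma^2$, with
$\gamma>0$, and set $a=E'/(2E)$. For a second fundamental form
$E(L\,dx^2+2M\,dxdy+N\,dy^2)$, the Gauss-Codazzi system reads
\begin{gather}
M_x-L_y=-2aM,\qquad N_x-M_y=a(L-N),\label{codazzi}\\
LN-M^2=-\gamma^2.\label{gauss}
\end{gather}
The metrics of \cite{CSW} satisfy $\kappa=-\kappa_0E^{-b}$ with
constants $\kappa_0>0$ and $b>1$, so that
\begin{equation}\label{gamma}
\gamma'=-ba\gamma .
\end{equation}
Since $\kappa=-a'/E$, this is a differential equation for $E$, whose
solutions are
\[
E=A\big(\cosh c(x-x_0)\big)^{\frac2{b-1}},\qquad
a=\frac{c}{b-1}\tanh c(x-x_0),\qquad A,c>0,\ x_0\in\R .
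\]
In particular, $\gamma$, $a$, and all derivatives of $a$ are bounded. We
call the line $x=x_0$ the waist.

Fix $1<\alpha<\beta$. Parts (i) and (ii) of \cite[Theorem 5.1]{CSW}
concern the following problems, in which $t$ is the time-like variable:
\[
\text{(I)}\quad b=\beta^2,\ \ (t,s)=(x,y);\qquad\quad
\text{(II)}\quad b=\frac{\beta^2}{\beta^2-1},\ \ (t,s)=(y,x).
\]
The data on $t=0$ are measurable functions $(q,\theta)$, which determine
\begin{equation}\label{fluid}
(L,M,N)=\frac{\gamma}{\sqrt{q^2-1}}
\big(1-q^2\cos^2\theta,\ -q^2\sin\theta\cos\theta,\ 1-q^2\sin^2\theta\big).
\end{equation}
With $W_\pm=\theta\pm\arccos(1/q)$, the \emph{diamond} for (I) is the
region
\[
\arccos(1/\alpha)\le\pm W_\pm\le\arccos(1/\beta).
\]
The diamond for (II) is centered on $\theta=\pi/2$, as in
\cite[\S5.4]{CSW}. It is the image of the first under
$\theta\mapsto\pi/2-\theta$, a map that exchanges $L$ and $N$.

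A \emph{weak solution} is a locally bounded triple satisfying
\eqref{gauss} a.e.\ and \eqref{codazzi} in the usual integral form. This
form includes the initial values of $(M,N)$ in (I), and of $(L,M)$ in
(II).

\section{Diagonal Formulation for the Gauss-Codazzi System}

In (I), we use the slopes $w=\tan W_+$ and $z=-\tan W_-$. By the
addition formulas, \eqref{fluid} becomes
\begin{equation}\label{wz}
(L,M,N)=\frac{\gamma}{w+z}\,(-2wz,\ z-w,\ 2).
\end{equation}
As $(w,z)$ ranges over $\{w+z>0\}$, this parametrizes all solutions of
\eqref{gauss} with $N>0$. In (II), we use \eqref{wz} with $L$ and $N$
exchanged. In both problems, the diamond becomes the square
\[
\delta\le w,z\le k,\qquad\text{where}\quad
\delta=\sqrt{\alpha^2-1},\quad k=\sqrt{\beta^2-1}.
\]

Set $\rho=1/(w+z)$, so that $M/(2\gamma)=\rho z-\frac12=\frac12-\rho w$.
Dividing \eqref{codazzi} by $2\gamma$ and using \eqref{gamma}, we obtain
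the equivalent balance laws
\begin{equation}\label{balance}
\rho_t-(\rho z)_s=\rho R,\qquad (\rho w)_t-(\rho wz)_s=\rho S,
\end{equation}
where
\begin{align*}
\text{(I)}\quad &R=a(b-1-wz), & S&=a(1-\tfrac b2)(z-w);\\
\text{(II)}\quad &R=a(1-\tfrac b2)(z-w), & S&=a\big(1-(b-1)wz\big).
\end{align*}
Since $\rho w+\rho z=1$, they may also be written as
\begin{equation}\label{balance2}
\rho_t+(\rho w)_s=\rho R,\qquad (\rho z)_t+(\rho wz)_s=-\rho S .
\end{equation}
Let $D_-=\partial_t-z\partial_s$ and $D_+=\partial_t+w\partial_s$. For
smooth functions with $w+z>0$, the system is therefore equivalent to
\begin{equation}\label{diag}
D_-w=F:=S-Rw,\qquad D_+z=G:=-S-Rz .
\end{equation}
Explicitly,
\begin{align*}
\text{(I)}\quad &F=a\big(z(1+w^2)-\tfrac b2(w+z)\big), & G(x,w,z)&=F(x,z,w);\\
\text{(II)}\quad &F=a\big(1+w^2-\tfrac b2w(w+z)\big), & G(x,w,z)&=-F(x,z,w).
\end{align*}
In both problems, $F=G=0$ at $w=z=k$. Hence there is $C_0>0$, depending
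only on the metric and $\beta$, such that
\begin{equation}\label{C0}
|F|,|G|\le C_0\max(|w-k|,|z-k|)\qquad\text{for }0\le w,z\le2k .
\end{equation}
We put
\[
T_\alpha=\frac1{C_0}\ln\frac{k}{k-\delta}>0,
\]
and note that $T_\alpha\to\infty$ as $\alpha\to\beta$.

\section{Smooth Solutions with Large Data}

We use the classical local theory for diagonal hyperbolic systems
(cf.\ \cite[Chapter 1]{RY}) in the following form. \emph{If the data are
smooth and bounded with all their derivatives, then \eqref{diag} has a
smooth solution on a maximal strip $T_-<t<T_+$, with $T_-<0<T_+$. The
solution and its first derivatives are bounded when $t$ ranges over a
compact subinterval. If $T_\pm$ is finite, then
$\sup_s(|w|+|z|+|w_s|+|z_s|)$ is unbounded as $t\to T_\pm$.}

\begin{lemma}\label{linear}
Given such a solution and $0<T<T_+$, let $U,V$ be bounded $C^1$
functions on $0\le t\le T$ satisfying
\[
D_-U=c_1U+c_2V+e_1,\qquad D_+V=c_3V+c_4U+e_2,\qquad |c_i|,|e_i|\le C.
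\]
Then $|U|$ and $|V|$ are bounded in terms of $C$, $T$, and their initial
suprema. If $e_1=e_2=0$, $c_2,c_4\ge0$, and $U,V\ge0$ initially, then
$U,V\ge0$ throughout.
\end{lemma}

\begin{proof}
Integrate along the characteristics, removing $c_1$ and $c_3$ by
integrating factors. The first claim follows from Gronwall's inequality.
For the second, $\mu(t)=\sup_s\max(-U,-V,0)$ satisfies
$\mu(t)\le Ce^{CT}\int_0^t\mu$, so that $\mu=0$.
\end{proof}

\begin{proposition}\label{smooth}
Let the data be smooth, with bounded derivatives and with values in
$[\delta,k]^2$.

{\rm(a)} In {\rm(I)}, if $\beta\le\sqrt2$ and $x_0\le0$, then
$T_+=\infty$ and, for $x\ge0$,
\begin{equation}\label{bounds}
\delta\sqrt{\gamma(x)/\gamma(0)}\le w,z\le k .
\end{equation}

{\rm(b)} If moreover $x_0=0$, then the solution exists and satisfies
\eqref{bounds} in $\R^2$.

{\rm(c)} In both problems, for all $\beta$ and $x_0$, the solution
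exists for $|t|<T_\alpha$, and there
$|w-k|,|z-k|\le(k-\delta)e^{C_0|t|}<k$.
\end{proposition}

\begin{proof}
\emph{Step 1. The bounds hold as long as the solution exists.} In (a),
we have $a\ge0$ and $b=1+k^2\le2$. Write the equation for $w$ in two
ways:
\begin{align*}
D_-w&=-\tfrac b2a\,w+a\big(w^2+1-\tfrac b2\big)\,z,\\
D_-(k-w)&=a\big(z(k+w)-\tfrac b2\big)(k-w)+\tfrac b2a\,(k-z).
\end{align*}
The same identities hold for $D_+$, with $w$ and $z$ exchanged. The
coupling coefficients $a(w^2+1-\frac b2)$ and $\frac b2a$ are
nonnegative. Lemma \ref{linear}, applied to $(w,z)$ and to $(k-w,k-z)$,
gives $0\le w,z\le k$. The first identity and \eqref{gamma} now give
$D_-(w/\sqrt\gamma)\ge0$, and likewise $D_+(z/\sqrt\gamma)\ge0$. This
proves \eqref{bounds}.

In (b), $a$ is odd and $\gamma$ is even. The reflection
$(x,y)\mapsto(-x,-y)$ preserves \eqref{diag} and reduces the region
$x\le0$ to (a).

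In (c), \eqref{C0} and Gronwall's inequality along the characteristics
give the bound as long as $\sup_s\max(|w-k|,|z-k|)\le k$. By continuity,
this cannot fail while $|t|<T_\alpha$.

\smallskip
\emph{Step 2. The derivatives stay bounded.} From \eqref{diag},
\[
D_-w_s=z_sw_s+F_ww_s+F_zz_s+F_s,\qquad D_-(w+z)=-(w+z)(z_s+R).
\]
Here $F_s$ is the derivative at fixed $(w,z)$, which vanishes in (I).
The quadratic terms cancel if we use $P=(w+z)w_s$ and $Q=(w+z)z_s$.
Together with the same computation for $D_+$, this yields
\begin{align*}
D_-P&=(F_w-R)P+F_zQ+(w+z)F_s,\\
D_+Q&=(G_z-R)Q+G_wP+(w+z)G_s .
\end{align*}
On any compact time interval within the asserted range, Step 1 bounds
these coefficients and keeps $w+z$ away from zero. Lemma \ref{linear},
with time reversed for $t<0$, bounds $P$ and $Q$, hence $w_s$ and $z_s$.
Thus the solution extends to the whole range.
\end{proof}

\section{Existence of Isometric Immersions: Main Theorem and Examples}

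\begin{theorem}\label{main}
Let $1<\alpha<\beta$, and let the initial data be measurable, with
values in the diamond. Let $\Omega$ be one of the following sets:
\begin{enumerate}
\item[(a)] the half-plane $x\ge0$, for {\rm(I)} with $\beta\le\sqrt2$
and $x_0\le0$;
\item[(b)] the plane $\R^2$, for {\rm(I)} with $\beta\le\sqrt2$ and
$x_0=0$;
\item[(c)] a strip $|t|\le T$ with $0<T<T_\alpha$, for {\rm(I)} or
{\rm(II)} with any $\beta$ and $x_0$.
\end{enumerate}
Then \eqref{codazzi}--\eqref{gauss} has a weak solution
$(L,M,N)\in L^\infty(\Omega)$ with these data. This solution gives the
second fundamental form of an isometric immersion
$\mathbf r\in C^{1,1}_{loc}(\Omega;\R^3)$ of $g$.
\end{theorem}

\begin{proof}
\emph{Step 1. The Codazzi equations.} Mollify the initial values of $w$
and $z$. The mollified data lie in $[\delta,k]^2$ and converge a.e.\ to
the given data. Proposition \ref{smooth} and \eqref{wz} provide smooth
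solutions $(L^j,M^j,N^j)$ of \eqref{codazzi}--\eqref{gauss} in $\Omega$,
with
\[
|(L^j,M^j,N^j)|\le\frac{C\gamma}{w^j+z^j}.
\]
In (a) and (b), the right side is at most
$C\sqrt{\gamma(0)\gamma(x)}/(2\delta)$. In (c), its denominator has a
fixed positive lower bound. Hence a subsequence converges weak-star in
$L^\infty(\Omega)$ to some $(L,M,N)$. The equations \eqref{codazzi} are
linear, so their integral form, with the initial term, passes to the
limit.

\smallskip
\emph{Step 2. The Gauss equation.} The first equation in
\eqref{codazzi} says that $(EM^j)_x=(EL^j)_y$. Define $\psi^j$ by
$\nabla\psi^j=E(L^j,M^j)$ and $\psi^j(0,0)=0$. By the Arzel\`a-Ascoli
theorem, a subsequence converges locally uniformly to a locally
Lipschitz function $\psi$ with $\nabla\psi=E(L,M)$. The second equation
in \eqref{codazzi} may be multiplied by $\psi$, which gives
\[
E(LN-M^2)=\psi_xN-\psi_yM=(\psi N)_x-(\psi M)_y-a\psi(L-N)
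\]
in distributions. The same identity holds for each $j$, with left side
$-E\gamma^2$. Every product on the right has one locally uniformly
convergent factor and one weak-star convergent factor, so the right
sides converge. Therefore $LN-M^2=-\gamma^2$.

\smallskip
\emph{Step 3. The immersion.} By Bonnet's theorem (cf.\ \cite{HH}), a
smooth solution of the Gauss-Codazzi system in a simply connected domain
comes from a smooth isometric immersion. Let $\mathbf r^j$ be these
immersions, with $\mathbf r^j(0,0)=0$, unit normals $\mathbf n^j$, and
second fundamental forms $(h^j_{il})$. The metric bounds their first
derivatives, and the formula
\[
\partial_i\partial_l\mathbf r^j
=\Gamma^m_{il}\,\partial_m\mathbf r^j+h^j_{il}\,\mathbf n^j
\]
bounds their second derivatives, on compact sets and uniformly in $j$. A
subsequence converges in $C^1_{loc}$ to an isometric immersion
$\mathbf r\in C^{1,1}_{loc}$. Since $\mathbf n^j$ converges locally
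uniformly, the formula passes to the limit and identifies the second
fundamental form of $\mathbf r$.
\end{proof}

\begin{example}\label{catenoid}
The catenoid metrics $E=(\cosh cx)^{2/(\beta^2-1)}$ have $x_0=0$. Case
(b) applies for $1<\beta\le\sqrt2$, and includes the standard catenoid.
\end{example}

\begin{example}\label{helicoid}
The helicoid metric, in the coordinates of \cite{CSW}, is
\[
E=\tfrac12\lambda^2+\tfrac14(\lambda^4e^{2x}+e^{-2x})
=\lambda^2\cosh^2(x+\ln\lambda).
\]
Here $\beta=\sqrt2$ and $x_0=-\ln\lambda$, so case (a) applies for
$\lambda\ge1$. If the data are placed on the axis $x=x_0$ of the
helicoid, case (b) applies after a translation, for every $\lambda>0$.
\end{example}

\section{Obstructions to Global Existence}

\subsection{The diamond is not invariant}
Problem (I) has the solutions $w=z=\bar w(x)$, where
\begin{equation}\label{ode}
\bar w'=a\bar w(\bar w^2-k^2).
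\end{equation}
If $0<\bar w(0)<k$, then $0<\bar w<k$, and $\bar w\to0$ as $x\to\infty$,
because $a$ tends to a positive limit. These solutions leave the
diamond. They also solve the viscous system of \cite[\S5.3]{CSW}, whose
additional terms are $y$-derivatives. Thus the invariance asserted in
\cite[\S5.4]{CSW} fails, and the lower bound in \eqref{bounds} has to
decay.

We therefore consider a much larger class than that of diamond-valued
solutions. Call a weak solution in $t\ge0$ \emph{non-characteristic} if,
in each strip $0\le t\le T$, the triple $(L,M,N)/\gamma$ is bounded, and
$N/\gamma$ in (I), or $L/\gamma$ in (II), has a positive lower bound.
Equivalently, $(w,z)$ stays in a compact subset of $\{w+z>0\}$ in each
such strip. The global solutions of Theorem \ref{main} belong to this
class, since the inequality $N^j\ge\gamma/k$ passes to the limit.

\subsection{Weak solutions near a jump}
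Consider data in the diamond of the form
\begin{equation}\label{riemann}
(w,z)=(w_l,w_l)\quad\text{for }s<0,\qquad
(w,z)=(w_r,z_r)\quad\text{for }s>0 .
\end{equation}
In (I), let $\bar w$ solve \eqref{ode} with $\bar w(0)=w_l$. In (II),
assume $w_l=k$ and let $\bar w\equiv k$. Constants below may depend on
the solution and on a bound for $t$. Statements about curves hold for
almost every curve of the family.

\begin{lemma}\label{jump}
Suppose that \eqref{riemann} has a non-characteristic solution. Then
there are locally bi-Lipschitz coordinates $(t,h)$, with $h(0,s)$ of the
same sign as $s$, and a function $J$ with $J_h=R$ and $J|_{h=0}=0$, such
that:
\begin{enumerate}
\item[(i)] $\dot w=F$ along the $w$-curves $\dot h=J$, and $\dot z=G$
along the $z$-curves $\dot h=1+J$, with initial values \eqref{riemann}.
\item[(ii)] $w=z=\bar w(t)$ for $h<0$.
\item[(iii)] On the $w$-curve starting at a small $h=\eta>0$, we have
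$w=\omega(t)+O(\eta)$. Here $\omega$ satisfies, along $h=0$ and for all
$t\ge0$,
\[
\dot\omega=F(x,\omega,\bar w),\qquad\omega(0)=w_r,\qquad\omega+\bar w>0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\int_0^s\rho R\,ds'$. By \eqref{balance}, there is a locally
Lipschitz function $H$ with
\[
H_s=\rho,\qquad H_t=\rho z+K,\qquad H(0,s)=\int_0^s\rho|_{t=0}\,ds'.
\]
Since $\rho$ is bounded above and below, $(t,H)$ are locally
bi-Lipschitz coordinates. In these coordinates $K_H=R$ is bounded, so we
may solve $\dot H_0=K(t,H_0)$, $H_0(0)=0$. Put $h=H-H_0(t)$ and
$J=K-\dot H_0$. Then
\[
\rho\,ds\,dt=dh\,dt,\qquad D_-=\partial_t+J\partial_h,\qquad
D_+=\partial_t+(1+J)\partial_h .
\]
We change variables in the integral forms of \eqref{balance} and
\eqref{balance2}, which admit Lipschitz test functions. Their second
equations become
\[
w_t+(Jw)_h=J_hw+F,\qquad z_t+((1+J)z)_h=J_hz+G,
\]
with the given initial values. The flow $h=X(t,\eta)$ of $J$ is
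bi-Lipschitz, with $X_\eta=\exp\int_0^tJ_h$. In the variables
$(t,\eta)$, the first equation reads $(wX_\eta)_t=(J_hw+F)X_\eta$, that
is, $\dot w=F$. The same argument applies to $z$. This proves (i).

Curves of either family, traced backward from $h<0$, remain in $h<0$.
Gronwall's inequality for the essential supremum of
$|w-\bar w|+|z-\bar w|$ over that region gives (ii).

Since $|J|\le C|h|$, the $w$-curve from $\eta$ stays in $0<h\le C\eta$,
where the $z$-curves have speed $1+O(\eta)$. It meets the $z$-curve from
the origin at a time
\begin{equation}\label{tau}
\tau=\eta+O(\eta^2).
\end{equation}
Each $z$-curve that it meets afterwards has crossed $h=0$ a time
$O(\eta)$ earlier. Hence $z=\bar w+O(\eta)$ on this $w$-curve for
$t>\tau$. Also, $x$ differs by $O(\eta)$ from its value on $h=0$. Thus
the uniformly bounded functions $w$ solve the equation for $\omega$ up
to an error $O(\eta)$ in $L^1(0,T)$. By Gronwall's inequality, they
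converge at rate $O(\eta)$ to an exact solution. The positive lower
bound for $w+z$ passes to the limit, which proves (iii).
\end{proof}

\subsection{Counterexamples}

\begin{proposition}\label{sharp}
In each of the following cases, some data \eqref{riemann} in the diamond
have no non-characteristic solution in $t\ge0$:
\begin{enumerate}
\item[(a)] Problem {\rm(I)}, with $\beta>\sqrt2$ and any $\alpha$,
$x_0$;
\item[(b)] Problem {\rm(I)}, with $\beta=\sqrt2$, $x_0>0$, and any
$\alpha$;
\item[(c)] Problem {\rm(II)}, with $\delta(k^2-1)<2k$. This holds for
every $\alpha$ if $\beta\le2$, and for $\alpha$ near $1$ whatever
$\beta$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case, we suppose that such a solution exists and apply Lemma
\ref{jump}.

\smallskip
(a) Take $\delta=w_r=z_r<w_l<k$, and let $u=\omega/\bar w$. The
equations for $\omega$ and $\bar w$ give
\[
(1-u)'=a\big(\tfrac b2-1+\bar w^2u\big)(1-u).
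\]
Since $u(0)<1$ and $\omega+\bar w>0$, we have $0<1-u<2$ for all $x\ge0$.
But $b>2$, $\bar w\to0$, and $a$ tends to a positive limit. Hence $1-u$
grows exponentially, which is a contradiction.

\smallskip
(b) Here $b=2$, $k=1$, and
\begin{equation}\label{coop}
\dot w=aw(w-1)+aw^2(z-1),\qquad \dot z=az(z-1)+az^2(w-1).
\end{equation}
Take $w_l=w_r=1$ and $z_r=\delta$, so that $\bar w=\omega=1$. Let
$x_1=x_0+1$. For $x\le x_1$ and small $h>0$, the lemma gives $w=1+O(h)$.

Follow the $w$-curve from $\eta$. Before the time $\tau$ in \eqref{tau},
we have $z=\delta+O(\eta)$. Since $a(0)<0$, it follows that
\[
w(\tau)-1=|a(0)|(1-\delta)\eta+O(\eta^2).
\]
After that time, $z=1+O(\eta^2)$. Indeed, each $z$-curve it meets has
left $h=0$ with $z=1$ a time $O(\eta)$ earlier, and $\dot z=O(\eta)$ in
between. Thus $\dot w=aw(w-1)+O(\eta^2)$. For some $\eta_0>0$, we
conclude that $w>1$ on $\tau\le x\le x_1$ whenever $0<\eta<\eta_0$.

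Let $\Sigma$ be the region swept out by these $w$-curves for $x\ge x_0$,
where $a\ge0$. Decrease $\eta_0$ so that $\tau<x_0$, and so that every
$z$-curve meeting $\Sigma\cap\{x\ge x_1\}$ has entered $\Sigma$ through
$h=0$, with $z=1$. Let $\mu(x)$ be the essential supremum of $(1-w)_+$
over the part of $\Sigma$ up to time $x$. Then $\mu(x_1)=0$. For
$x\ge x_1$, the second equation in \eqref{coop} gives $1-z\le C\mu(x)$
in $\Sigma$, and the first then gives $\mu(x)\le C\int_{x_1}^x\mu$.
Hence $\mu=0$, and $z\ge1$ in $\Sigma\cap\{x\ge x_1\}$. Along our
$w$-curves, we now have $\dot w\ge aw(w-1)$, with $w(x_1)>1$ and
$a\ge a(x_1)>0$. So $w$ blows up in finite time, which is a
contradiction.

\smallskip
(c) After a translation in $x$, we may assume $x_0=0$. Take $w_l=k$ and
$w_r=z_r=\delta$. In $h<0$, we have $w=z=k$ and $R=J=0$, so that
$h=(x+kt)/(2k)$. The curve $h=0$ is therefore $x=-kt$. Using
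$b=1+k^{-2}$, we find
\[
\dot\omega=a(-kt)\,(k-\omega)\,\frac{2k-(k^2-1)\omega}{2k^2}.
\]
The last two factors are affine in $\omega$ and positive at
$\omega=-k$ and at $\omega=\delta$. They thus have a positive lower
bound on $[-k,\delta]$. The factor $a(-kt)$ is negative for $t>0$ and
has a negative limit. Hence $\omega$ reaches $-k$ in finite time,
contrary to $\omega+\bar w>0$.
\end{proof}

\begin{remark}
The metrics listed in \cite[Theorem 5.1(i)]{CSW} are those of Examples
\ref{catenoid} and \ref{helicoid}. For these, and for any fixed
$\alpha$, Theorem \ref{main} and Proposition \ref{sharp} give an exact
criterion. All data in the diamond have a non-characteristic solution in
$x\ge0$ if and only if $\beta\le\sqrt2$ for the catenoid metrics, and if
and only if $\lambda\ge1$ for the helicoid. By reflection, the
whole-plane statement \cite[Theorem 5.2]{CSW} for problem (I) holds in
this class exactly when $\beta\le\sqrt2$, respectively $\lambda=1$.
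Proposition \ref{sharp} says nothing about weak solutions outside this
class, such as those given by surfaces with branch points
(cf.\ \cite{DKM}).
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ball} J.~M. Ball, Convexity conditions and existence theorems
in nonlinear elasticity, \emph{Arch. Rational Mech. Anal.} 63 (1977),
337--403.

\bibitem{Brenier} Y. Brenier, Hydrodynamic structure of the augmented
Born-Infeld equations, \emph{Arch. Ration. Mech. Anal.} 172 (2004),
65--91.

\bibitem{CHW1} W. Cao, F. Huang, and D. Wang, Isometric immersions of
surfaces with two classes of metrics and negative Gauss curvature,
\emph{Arch. Ration. Mech. Anal.} 218 (2015), 1431--1457.

\bibitem{CHW2} W. Cao, F. Huang, and D. Wang, Isometric immersion of
surface with negative Gauss curvature and the Lax-Friedrichs scheme,
arXiv:1509.08584.

\bibitem{CHW3} W. Cao, F. Huang, and D. Wang, Isometric immersion of
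complete surfaces with slowly decaying negative Gauss curvature,
arXiv:1605.09491.

\bibitem{CSW} G.-Q. Chen, M. Slemrod, and D. Wang, Isometric immersions
and compensated compactness, \emph{Comm. Math. Phys.} 294 (2010),
411--437. Statements and numbering are taken from arXiv:0805.2433.

\bibitem{Chr} C. Christoforou, BV weak solutions to Gauss-Codazzi system
for isometric immersions, \emph{J. Differential Equations} 252 (2012),
2845--2863.

\bibitem{CS} C. Christoforou and M. Slemrod, Isometric immersions via
compensated compactness for slowly decaying negative Gauss curvature and
rough data, arXiv:1503.02211.

\bibitem{DKM} G. Derfner, R. Kupferman, and C. Maor, Branch points and
non-density for finite-bending isometric immersions of hyperbolic
surfaces, arXiv:2608.10550.

\bibitem{HH} Q. Han and J.-X. Hong, \emph{Isometric Embedding of
Riemannian Manifolds in Euclidean Spaces}, Amer. Math. Soc., Providence,
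2006.

\bibitem{Hong} J.-X. Hong, Realization in $\R^3$ of complete Riemannian
manifolds with negative curvature, \emph{Comm. Anal. Geom.} 1 (1993),
487--514.

\bibitem{Li1} S. Li, On the existence of $C^{1,1}$ isometric immersions
of several classes of negatively curved surfaces into $\R^3$,
arXiv:1801.06767.

\bibitem{Li2} S. Li, Existence of semiglobal $W^{2,p}$-isometric
immersions for negatively curved surface metrics with unbounded second
fundamental form, arXiv:2607.18792.

\bibitem{RS} B.~L. Rozhdestvenskii and A.~D. Sidorenko, Impossibility of
the ``gradient catastrophe'' for slightly non-linear systems, \emph{USSR
Comput. Math. Math. Phys.} 7 (1967), no.~5, 282--287.

\bibitem{RY} B.~L. Rozhdestvenskii and N.~N. Yanenko, \emph{Systems of
Quasilinear Equations and Their Applications to Gas Dynamics}, Amer.
Math. Soc., Providence, 1983.

\bibitem{Wagner} D.~H. Wagner, Equivalence of the Euler and Lagrangian
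equations of gas dynamics for weak solutions, \emph{J. Differential
Equations} 68 (1987), 118--136.

\end{thebibliography}

\end{document}
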